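\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MD}{\bm{M}_\Delta}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sm}{\setminus}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dP}{\,\mathrm{d}P}

\title{A short proof of the convergence of the MAP partition in the
Dirichlet Process Gaussian Mixture Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

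\begin{document}
\maketitle

\begin{abstract}
Dirichlet process mixtures allow data to be clustered without fixing the number
of groups in advance. Rajkowski described the large-sample behaviour of the
maximum a posteriori (MAP) partition in the Gaussian case: for a sample from an
absolutely continuous distribution with bounded support, the convex hulls of the
clusters approach the set of maximisers of an explicit function $\Delta$. We give
a short, self-contained proof of this theorem. It rests on the fact that the MAP
partition cannot be improved by relocating one observation. This shows first that
every cluster holds a fixed fraction of the sample, and then that the clusters
are asymptotically cut out by finitely many linear inequalities. No uniform law
of large numbers for convex sets and no compactness theorem for spaces of sets is
needed.
\end{abstract}

\section{Introduction}
\subsection{Motivation and new contributions}

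A Dirichlet process mixture puts a posterior distribution on all partitions of
the data, whatever their number of clusters. This distribution is often
summarised by its mode, the MAP partition, and one would like to know what the
mode estimates.

\citet{raj} answers this question for Gaussian components with a fixed
covariance matrix. His central result (Proposition~3 there) says that the convex
hulls of the MAP clusters approach the partitions of $\R^d$ that best trade
between-group variance against entropy. The proof begins with two structural
facts: the hulls are almost disjoint, and the clusters have size of order $n$.
The second takes several pages of factorial and matrix estimates. The limit is
then taken in a space of convex sets, using the Glivenko--Cantelli property of
convex sets, a version of it for conditional means, Blaschke's selection theorem
and the continuity of measure in the Hausdorff metric. \citet{rajnoble} extend
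the separation of clusters to conjugate exponential families, but we know of no
other proof of the convergence theorem.

This article proves the theorem under the same assumptions, in three steps.
\begin{enumerate}
\item Relocating one observation cannot increase the posterior probability. A
relocation to the largest cluster shows at once that no cluster is small.
\item The number of clusters is therefore bounded, so their proportions and means
converge along subsequences. The limits define convex polyhedra
$V_1,\dots,V_K$, and Gibbs' inequality shows that these form an optimal
partition.
\item The relocation inequality, used again, keeps the $k$-th hull out of the
interiors of the other polyhedra. Hence the hull fills $V_k$.
\end{enumerate}
Apart from calculus, the tools are the ordinary strong law of large numbers, the
Bolzano--Weierstrass theorem, Jensen's inequality and dominated convergence.

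Several ideas come from earlier work. From \citet{raj} we keep the plan of
bounding the cluster sizes, starting with the largest cluster, and then comparing
subsequential limits with partitions induced by fixed partitions of $\R^d$. The
posterior ratio for one relocation is the update in Algorithm~3 of \citet{neal},
and \citet{raykov} base a MAP search on it. Up to sign and a constant, $\Delta$
is the Lagrangian of entropy-constrained quantisation, and our polyhedra are
given by the assignment rule of \citet{chou}; see also \citet{celeux}. For that
criterion and its relatives, \citet{gyorgy} study existence and finiteness of
optimisers, while \citet{linder} and \citet{dumont} prove consistency of
empirical optimisers. Working with centres instead of cells follows
\citet{pollard}, and the negligibility of ties has a classical analogue for
$k$-means \citep[Section~4]{graf}. No result from these works is used in our
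proofs.

\subsection{Organisation of the article}

Section~\ref{sec:main} introduces the model and states the results.
Section~\ref{sec:ex} gives two examples that explain the shape of the argument.
Section~\ref{sec:detail} presents the argument itself, and
Section~\ref{sec:disc} comments on its scope. Proofs that take more than a few
lines are in Supplement~A.

\section{Main results}\label{sec:main}
\subsection{The Model}

Fix $\alpha>0$ and positive definite $d\times d$ matrices $T$ and $\Sigma$, and
let $R=\Sigma^{-1/2}$. A partition $\cJ$ of $[n]=\{1,\dots,n\}$ is drawn from the
Chinese Restaurant Process, that is, with probability proportional to
$\prod_{J\in\cJ}\alpha(|J|-1)!$. The clusters receive independent centres
$\theta_J\sim\cN(0,T)$. Given these, the observations are independent, with
$x_j\sim\cN(\theta_J,\Sigma)$ for $j\in J$. By Bayes' formula, the posterior
probability of $\cJ$ is proportional to
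\begin{equation}\label{eq:Q}
Q(\cJ)=\prod_{J\in\cJ}\alpha\,(|J|-1)!\;m(J),\qquad
m(J)=\E\exp\Big\{-\frac12\sum_{j\in J}\norm{R(x_j-\theta)}^2\Big\},
\end{equation}
where the expectation is over $\theta\sim\cN(0,T)$. Note that
$0<m(J)\le m(\emptyset)=1$.

\begin{dfn*}
A \emph{MAP partition} of $x_1,\dots,x_n$ is a maximiser $\hat\cJ_n$ of $Q$.
\end{dfn*}

All statements below hold for every choice of maximisers.

\subsection{Results}

The first result is a finite-sample form of Proposition~2 of \citet{raj}.

\begin{prop}\label{prop:size}
For all $s,r>0$ there is $\gamma>0$, depending only on $s$, $r$ and the model
parameters, with the following property. If
$\frac1n\sum_{i\le n}\norm{x_i}^2\le s$, then every cluster of $\hat\cJ_n$ that
contains an observation of norm at most $r$ has at least $\gamma n$ elements.
\end{prop}
\begin{proof}
See Supplement A.
\end{proof}

Let $P$ be a probability distribution on $\R^d$ and let $X\sim P$. A finite
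family $\cA$ of measurable sets is a \emph{$P$-partition} if its union has
probability one and distinct members have $P$-null intersections. Put
\begin{equation}
\Delta(\cA)=\frac12\sum_{A\in\cA}P(A)\norm{R\,\E(X\mid X\in A)}^2
+\sum_{A\in\cA}P(A)\ln P(A).
\end{equation}
Null sets are omitted from all such sums. Let $\MD$ be the set of
$P$-partitions that maximise $\Delta$.

The distance between two sets is $d_P(A,A')=P(A\sm A')+P(A'\sm A)$. To compare
two finite families, pad them with empty sets to a common length. Their distance
$\overline{d_P}$ is the minimum, over all matchings, of the largest distance
between matched sets. Our proof matches families of equal size, so the choice of
the common length plays no role.

Let $X_1,X_2,\ldots$ be independent with distribution $P$, and let $\hat\cA_n$
be the family of convex hulls of the clusters in the MAP partition of
$X_1,\dots,X_n$. The main result is the following.

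\begin{prop}[\citealp{raj}, Proposition~3]\label{prop:main}
If $P$ is absolutely continuous with respect to Lebesgue measure and has bounded
support, then $\MD\ne\emptyset$ and
\[
\inf_{\cM\in\MD}\overline{d_P}(\hat\cA_n,\cM)\to0\qquad\text{almost surely.}
\]
\end{prop}
\begin{proof}
See Section~\ref{sec:detail}, where this is deduced from Lemma~\ref{lem:opt} and
Theorem~\ref{thm:hull}.
\end{proof}

\section{Examples}\label{sec:ex}

Neither example is used in the proofs.

\subsection{One misplaced observation}

Let $P$ be uniform on $[-1,1]$, and cluster the sample according to a partition
of $[-1,1]$ into two or more intervals. Now move the largest observation to the
leftmost cluster. This changes $\frac1n\ln Q$ by only $O(1/n)$, but the hull of
that cluster now tends to all of $[-1,1]$. So the leading term of $\ln Q$ cannot
control the hulls. We also need a statement about each individual observation,
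namely Lemma~\ref{lem:cost}(b).

\subsection{Uniform distribution on a circle}\label{sec:circle}

Let $P$ be uniform on the unit circle in $\R^2$ and let $\Sigma=\Id$. Each hull
meets the circle in finitely many points, so it is $P$-null. On the other hand,
every $\cM\in\MD$ satisfies
$0=\Delta(\{\R^2\})\le\Delta(\cM)\le\frac12+\ln\max_{A\in\cM}P(A)$. Hence
$\overline{d_P}(\hat\cA_n,\cM)\ge e^{-1/2}$ for all $n$, and absolute continuity
cannot simply be dropped from Proposition~\ref{prop:main}.

\section{Detailed presentation of Proposition~\ref{prop:main}}\label{sec:detail}

Replace the observations by their images under $R$, the distribution $P$ by its
image, $T$ by $RTR$ and $\Sigma$ by $\Id$. This maps hulls to hulls and preserves
the values of $Q$, $\Delta$ and $d_P$. In Proposition~\ref{prop:size} it only
changes $s$ and $r$ by constant factors. \emph{From now on, including in
Supplement~A, we assume that $\Sigma=\Id$.}

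\subsection{Relocating one observation}

For $i\notin J$ let $q(i\mid J)=m(J\cup\{i\})/m(J)$. It is clear from
\eqref{eq:Q} that $q(i\mid J)\le1$.

\begin{lem}\label{lem:move}
If $I$ and $J$ are distinct clusters of $\hat\cJ_n$ and $i\in I$, then
\[
|J|\,q(i\mid J)\le\max\{\alpha,|I|\}\;q(i\mid I\sm\{i\}).
\]
\end{lem}
\begin{proof}
Moving $i$ from $I$ to $J$ multiplies $Q$ by
$|J|\,q(i\mid J)\big/\big(b\,q(i\mid I\sm\{i\})\big)$, where $b=|I|-1$ if
$|I|\ge2$ and $b=\alpha$ if $|I|=1$. This factor is at most $1$.
\end{proof}

The next lemma contains the only Gaussian integral that we need. Write
$\bar x_J$ for the mean of $(x_j)_{j\in J}$, and let
$S(J)=\sum_{j\in J}\norm{x_j-\bar x_J}^2$.

\begin{lem}\label{lem:gauss}
Let $J\neq\emptyset$ and $\norm{\bar x_J}\le\rho$. Then, with constants
depending only on $\rho$ and $T$,
\begin{enumerate}
\item[(a)] $\ln m(J)=-\frac12S(J)+O\big(\ln(2|J|)\big)$;
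\item[(b)] $\ln q(i\mid J)=-\frac12\norm{x_i-\bar x_J}^2+O(1/|J|)$ whenever
$i\notin J$ and $\norm{x_i}\le\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
See Supplement A.
\end{proof}

\subsection{The cost of a partition}

Let $P$ be concentrated on a closed ball $B$ centred at the origin. Define the
\emph{cost} of a $P$-partition $\cA$ by
\begin{equation}\label{eq:D}
D(\cA)=\sum_{A\in\cA}\int_A\Big(\frac12\norm{x-\E(X\mid X\in A)}^2-\ln P(A)\Big)\dP(x).
\end{equation}
Expanding the square gives $D(\cA)=\frac12\E\norm{X}^2-\Delta(\cA)$. Thus $\MD$
consists of the $P$-partitions whose cost equals
$D^*=\inf_\cA D(\cA)\in[0,\infty)$. The empirical counterpart, for a partition
$\cJ$ of $[n]$, is
\begin{equation}\label{eq:Dn}
D_n(\cJ)=\frac1n\sum_{J\in\cJ}\sum_{j\in J}c_{n,J}(x_j),\qquad
c_{n,J}(x)=\frac12\norm{x-\bar x_J}^2-\ln\frac{|J|}{n}.
\end{equation}

The MAP partition almost minimises this cost, both in total and at each point.

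\begin{lem}\label{lem:cost}
Let $x_1,x_2,\ldots\in B$. For all large $n$, with constants depending only on
$B$ and the model parameters,
\begin{enumerate}
\item[(a)] $D_n(\hat\cJ_n)\le D_n(\cJ)+O(|\cJ|\,n^{-1}\ln n)$ for every partition
$\cJ$ of $[n]$;
\item[(b)] $c_{n,I}\le c_{n,J}+O(1/n)$ on $\conv\{x_i\colon i\in I\}$, for all
$I,J\in\hat\cJ_n$.
\end{enumerate}
\end{lem}
\begin{proof}
See Supplement A.
\end{proof}

\subsection{Convergence of the MAP partitions}\label{sec:conv}

Fix $P$-partitions $\cA_1,\cA_2,\ldots$ with $D(\cA_h)\to D^*$. Almost surely,
each $X_i$ lies in exactly one member of $\cA_h$, so $\cA_h$ induces a partition
$\cJ_n^h$ of $[n]$ with at most $|\cA_h|$ clusters. By countably many
applications of the strong law of large numbers, almost surely
\begin{enumerate}
\item[(i)] all $X_i$ lie in $B$, and $\frac1n\sum_{i\le n}f(X_i)\to\int f\dP$ for
every continuous $f\colon B\to\R$;
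\item[(ii)] $D_n(\cJ_n^h)\to D(\cA_h)$ for every $h$.
\end{enumerate}
For (i), apply the law to a countable dense subset of $C(B)$. For (ii), apply it
to $\mathbf 1_A(X_i)$, $X_i\mathbf 1_A(X_i)$ and
$\norm{X_i}^2\mathbf 1_A(X_i)$ for $A\in\cA_h$.

We fix an outcome satisfying (i) and (ii); the rest of the argument is
deterministic. Lemma~\ref{lem:cost}(a) and (ii) give
$\limsup_n D_n(\hat\cJ_n)\le D(\cA_h)$ for every $h$, so
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}D_n(\hat\cJ_n)\le D^*.
\end{equation}

By Proposition~\ref{prop:size}, every cluster has at least $\gamma n$ elements,
so there are at most $1/\gamma$ clusters. Their means lie in $B$. Hence every
subsequence has a further subsequence along which
$\hat\cJ_n=\{J_{n,1},\dots,J_{n,K}\}$ with $K$ fixed, and
\begin{equation}\label{eq:sub}
|J_{n,k}|/n\to p_k>0,\qquad \bar X_{J_{n,k}}\to\mu_k\qquad(k=1,\dots,K).
\end{equation}
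Clearly $\sum_kp_k=1$. In the next two statements and their proofs, $n$ runs
through such a subsequence. The functions $c_{n,J_{n,k}}$ then converge to
\[
c_k(x)=\frac12\norm{x-\mu_k}^2-\ln p_k
\]
uniformly on bounded sets. Define
\[
V_k=\{x\in\R^d\colon c_k(x)\le c_l(x)\text{ for all }l\}.
\]
These sets cover $\R^d$. They are convex polyhedra, since each $c_k-c_l$ is
affine.

\begin{lem}\label{lem:opt}
We have $P(V_k)=p_k$ for every $k$, and $\cV=\{V_1,\dots,V_K\}$ is a
$P$-partition that belongs to $\MD$.
\end{lem}
\begin{proof}
See Supplement A.
\end{proof}

\begin{thm}\label{thm:hull}
Let $A_{n,k}=\conv\{X_j\colon j\in J_{n,k}\}$. If $P$ is absolutely continuous,
then $d_P(A_{n,k},V_k)\to0$ for every $k$.
\end{thm}
\begin{proof}
See Supplement A.
\end{proof}

Proposition~\ref{prop:main} now follows. Lemma~\ref{lem:opt} shows that
$\MD\neq\emptyset$. By Theorem~\ref{thm:hull}, every subsequence has a further
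subsequence along which $\overline{d_P}(\hat\cA_n,\cV)\to0$ for some
$\cV\in\MD$. Therefore $\inf_{\cM\in\MD}\overline{d_P}(\hat\cA_n,\cM)\to0$ along
the whole sequence.

\section{Discussion}\label{sec:disc}

The proof gives somewhat more than was stated. The limits are polyhedral
partitions with explicit faces, and along each of the subsequences used, the
number of clusters equals the number of cells of the limit. Absolute continuity
is used only once, to discard the boundary of a convex set in
Theorem~\ref{thm:hull}; Section~\ref{sec:circle} shows what can go wrong without
it. In particular, Lemma~\ref{lem:opt} holds for every $P$ with bounded support,
including those with atoms.

The argument gives no rate of convergence. Nor does it treat unbounded support,
which \citet{raj} leaves open. Proposition~\ref{prop:size} still applies in that
case when the second moment is finite, but the total number of clusters may grow
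with $n$.

\bigskip
\setcounter{equation}{0}
\setcounter{thm}{0}
\renewcommand{\thesection}{A}
\begin{center}
{\Large\textbf{Supplement A}}\\
{\small Proofs}
\end{center}

\section*{Proof of Lemma~\ref{lem:gauss}}

Let $t=|J|$ and $y=\bar x_J$, so that
$\sum_{j\in J}\norm{x_j-\theta}^2=S(J)+t\norm{\theta-y}^2$. Let $g(\cdot,u)$ be
the density of $\cN(0,T+u\,\Id)$. The convolution formula for normal densities
gives $\E e^{-t\norm{\theta-y}^2/2}=(2\pi/t)^{d/2}g(y,1/t)$. Hence
\[
\ln m(J)=-\frac12S(J)+\frac d2\ln\frac{2\pi}{t}+\ln g(y,1/t).
\]
The function $\ln g$ is smooth, so it is bounded and Lipschitz on the compact
convex set $\{\norm{y}\le\rho\}\times[0,1]$. This proves (a).

Adding $i$ to $J$ moves $(y,1/t)$ by $O(1/t)$ within that set and changes
$\ln t$ by $O(1/t)$. It increases $S(J)$ by
$\frac{t}{t+1}\norm{x_i-y}^2=\norm{x_i-y}^2+O(1/t)$. This proves (b). \qed

\section*{Proof of Proposition~\ref{prop:size}}

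We shall obtain $\gamma\le1$, so we may assume that $n\ge2$. Let
$a=\max\{\alpha,1\}$, let $K$ be the number of clusters of $\hat\cJ_n$, and let
$L$ be a largest one. Since $m\le1$ and $(|J|-1)!\le|L|^{|J|-1}$ for every
cluster $J$,
\[
Q(\hat\cJ_n)\le\alpha^K|L|^{n-K}\le\alpha\,(a|L|)^{n-1}.
\]
Jensen's inequality gives $m([n])\ge e^{-n(s+\tr T)/2}\ge e^{-(n-1)(s+\tr T)}$.
Also $(n-1)!\ge(n/e)^{n-1}$, because $\ln n!\ge\int_1^n\ln u\,\mathrm{d}u$.
Therefore
\[
Q(\hat\cJ_n)\ge Q(\{[n]\})\ge\alpha\,\big(ne^{-1-s-\tr T}\big)^{n-1}.
\]
Comparing the two bounds yields $|L|\ge\beta n$, where
$\beta=e^{-1-s-\tr T}/a$.

It follows that
$\norm{\bar x_L}^2\le|L|^{-1}\sum_{j\in L}\norm{x_j}^2\le s/\beta$. By
Lemma~\ref{lem:gauss}(b) there is $\delta\in(0,1]$, depending only on $r$,
$s/\beta$ and $T$, such that $q(i\mid L)\ge\delta$ whenever $i\notin L$ and
$\norm{x_i}\le r$. If $I$ is the cluster of such an $i$, then
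Lemma~\ref{lem:move} and $q\le1$ give
\[
a|I|\ge\max\{\alpha,|I|\}\ge|L|\,q(i\mid L)\ge\beta\delta n.
\]
So $\gamma=\beta\delta/a$ works for these clusters, and also for $L$, since
$\gamma\le\beta$. \qed

\section*{Proof of Lemma~\ref{lem:cost}}

By Proposition~\ref{prop:size}, the clusters of $\hat\cJ_n$ have at least
$\gamma n$ elements, and $|\hat\cJ_n|\le1/\gamma$. Means of observations lie in
$B$, so Lemma~\ref{lem:gauss} applies with $\rho$ equal to the radius of $B$.

(a) Insert Lemma~\ref{lem:gauss}(a) and the estimate
$\ln\big((t-1)!\big)=t\ln t-t+O(\ln(2t))$ into \eqref{eq:Q}. For every partition
$\cJ$ of $[n]$ this gives
\[
\ln Q(\cJ)=n\ln(n/e)-nD_n(\cJ)+O(|\cJ|\ln n).
\]
The claim follows from $Q(\hat\cJ_n)\ge Q(\cJ)$ and $|\hat\cJ_n|\le1/\gamma$.

(b) Let $\gamma n\ge\max\{\alpha,2\}$, $I\ne J$ and $i\in I$. Take logarithms in
Lemma~\ref{lem:move} and apply Lemma~\ref{lem:gauss}(b) to both sides. Since
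$\bar x_{I\sm\{i\}}=\bar x_I+O(1/n)$, we get
\[
\ln|J|-\frac12\norm{x_i-\bar x_J}^2\le\ln|I|-\frac12\norm{x_i-\bar x_I}^2+O(1/n).
\]
That is, $c_{n,I}(x_i)-c_{n,J}(x_i)\le O(1/n)$, uniformly in $i\in I$. The
function $c_{n,I}-c_{n,J}$ is affine, so the bound extends to the convex hull.
\qed

\section*{Proof of Lemma~\ref{lem:opt}}

Let $c=\min_kc_k$. Since $c_{n,J_{n,k}}\to c_k\ge c$ uniformly on $B$, we have
$D_n(\hat\cJ_n)\ge\frac1n\sum_{i\le n}c(X_i)-o(1)$. So (i) and \eqref{eq:limsup}
give $\int c\dP\le D^*$.

Break ties in favour of the smallest index: put
$W_k=V_k\sm(V_1\cup\dots\cup V_{k-1})$, $w_k=P(W_k)$ and
$\cW=\{W_1,\dots,W_K\}$. The sets $W_k$ partition $\R^d$, and $c=c_k$ on $W_k$.
As the mean minimises the expected squared distance,
\[
D^*\ge\int c\dP=\sum_k\int_{W_k}\Big(\frac12\norm{x-\mu_k}^2-\ln p_k\Big)\dP(x)
\ge D(\cW)+\sum_kw_k\ln\frac{w_k}{p_k}.
\]
Here $D(\cW)\ge D^*$. By Gibbs' inequality (Jensen's inequality for the
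logarithm), the last sum is nonnegative and vanishes only if $w_k=p_k$ for all
$k$. Hence $D(\cW)=D^*$ and $w_k=p_k$ for all $k$.

In particular $P(V_1)=P(W_1)=p_1$. The numbering of the clusters was arbitrary,
so $P(V_k)=p_k$ for every $k$. Thus $V_k\supseteq W_k$ and $P(V_k)=P(W_k)$, so
the two sets differ by a null set. It follows that $\cV$ is a $P$-partition with
$D(\cV)=D(\cW)=D^*$. \qed

\section*{Proof of Theorem~\ref{thm:hull}}

Let $U_k=\{x\colon c_k(x)<c_l(x)\text{ for all }l\ne k\}$. This open set consists
of the points that belong to $V_k$ and to no other $V_l$. By
Lemma~\ref{lem:opt}, $P(\bigcup_kU_k)=1$.

Fix $x\in U_k$ and $l\ne k$. If $x\in A_{n,l}$ for infinitely many $n$, then
Lemma~\ref{lem:cost}(b) would give $c_l(x)\le c_k(x)$ in the limit, which is
false. So
\begin{equation}\label{eq:out}
\text{for all large $n$, a given $x\in U_k$ lies in no $A_{n,l}$ with $l\ne k$.}
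\end{equation}
An observation $X_i$ lies in some hull once $n\ge i$. If $X_i\in U_k$, then by
\eqref{eq:out} this hull is eventually $A_{n,k}$. Each point of
$C_k=\conv\{X_i\colon i\ge1,\ X_i\in U_k\}$ is a convex combination of finitely
many such observations. So
\begin{equation}\label{eq:in}
\text{for all large $n$, a given $x\in C_k$ lies in $A_{n,k}$.}
\end{equation}

We claim that $P(U_k\sm C_k)=0$. The open set $G=U_k\sm\overline{C_k}$ contains
no observation. Applying (i) to $f(x)=\operatorname{dist}(x,\R^d\sm G)$ shows
that $P(G)=0$. The rest of $U_k\sm C_k$ lies in $\partial C_k$, and the boundary
of a bounded convex set $C$ is Lebesgue null. Indeed, either $C$ lies in a
hyperplane, or we may take an interior point as the origin, and then
$\partial C\subseteq\big((1+\varepsilon)C^\circ\big)\sm C^\circ$ for every
$\varepsilon>0$. As $P$ is absolutely continuous, the claim follows.

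Thus $P$-almost every $x$ lies in $U_k\cap C_k$ for some $k$. Such a point
belongs to $V_k$ and to no other $V_l$. By \eqref{eq:out} and \eqref{eq:in}, for
large $n$ it belongs to $A_{n,k}$ and to no other $A_{n,l}$. Hence
$\mathbf 1_{A_{n,l}}\to\mathbf 1_{V_l}$ $P$-almost everywhere for each $l$, and
dominated convergence gives $d_P(A_{n,l},V_l)\to0$. \qed

\begin{rem}
Suppose that, in addition, $A_{n,k}$ converges to a compact set $E_k$ in the
Hausdorff metric. Then $C_k\subseteq E_k$ by \eqref{eq:in}, and
$E_k\subseteq V_k$ by Lemma~\ref{lem:cost}(b). So $d_P(E_k,V_k)=0$. This recovers
the companion statement in \citet{raj} that every Hausdorff limit of a
subsequence of $(\hat\cA_n)$ belongs to $\MD$.
\end{rem}

\begin{thebibliography}{99}

\bibitem[Celeux and Govaert(1992)]{celeux}
G.~Celeux and G.~Govaert.
A classification EM algorithm for clustering and two stochastic versions.
\emph{Comput. Statist. Data Anal.} 14:315--332, 1992.

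\bibitem[Chou et~al.(1989)]{chou}
P.~A. Chou, T.~Lookabaugh and R.~M. Gray.
Entropy-constrained vector quantization.
\emph{IEEE Trans. Acoust. Speech Signal Process.} 37:31--42, 1989.

\bibitem[Dumont(2022)]{dumont}
T.~Dumont.
Adaptive clustering by minimization of the mixing entropy criterion.
arXiv:2203.11517, 2022.

\bibitem[Graf and Luschgy(2000)]{graf}
S.~Graf and H.~Luschgy.
\emph{Foundations of Quantization for Probability Distributions}.
Lecture Notes in Mathematics 1730, Springer, 2000.

\bibitem[Gy\"orgy et~al.(2003)]{gyorgy}
A.~Gy\"orgy, T.~Linder, P.~A. Chou and B.~J. Betts.
Do optimal entropy-constrained quantizers have a finite or infinite number of
codewords?
\emph{IEEE Trans. Inform. Theory} 49:3031--3037, 2003.

\bibitem[Linder(2002)]{linder}
T.~Linder.
Lagrangian empirical design of variable-rate vector quantizers: consistency and
convergence rates.
\emph{IEEE Trans. Inform. Theory} 48:2998--3003, 2002.

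\bibitem[Neal(2000)]{neal}
R.~M. Neal.
Markov chain sampling methods for Dirichlet process mixture models.
\emph{J. Comput. Graph. Statist.} 9:249--265, 2000.

\bibitem[Pollard(1981)]{pollard}
D.~Pollard.
Strong consistency of $k$-means clustering.
\emph{Ann. Statist.} 9:135--140, 1981.

\bibitem[Rajkowski(2019)]{raj}
{\L}.~Rajkowski.
Analysis of the maximal a posteriori partition in the Gaussian Dirichlet process
mixture model.
\emph{Bayesian Anal.} 14:477--494, 2019.
Results are numbered as in arXiv:1606.03275.

\bibitem[Rajkowski and Noble(2019)]{rajnoble}
{\L}.~Rajkowski and J.~Noble.
A note on the geometry of the MAP partition in conjugate exponential Bayesian
mixture models.
arXiv:1902.01141, 2019.

\bibitem[Raykov et~al.(2016)]{raykov}
Y.~P. Raykov, A.~Boukouvalas and M.~A. Little.
Simple approximate MAP inference for Dirichlet processes mixtures.
\emph{Electron. J. Stat.} 10:3548--3578, 2016.

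\end{thebibliography}

\end{document}
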